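\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[The sharp inequality for harmonic functions by level sets]
{A level set proof of the sharp integral inequality for harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the sharp inequality of Hang, Wang and Yan for
harmonic functions on the upper halfspace, including all cases of equality. It
compares level sets in hyperbolic space, and it also gives a sharp bound for
the volume of every superlevel set.
\end{abstract}
\maketitle

\section{Introduction\label{sec1}}

Carleman \cite{C} derived the isoperimetric inequality $4\pi A\leq L^{2}$ from
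the estimate
\[
\int_{B_{1}}e^{2u}dx\leq\frac{1}{4\pi}\left(\int_{S^{1}}e^{u}d\theta\right)^{2}
\]
for harmonic functions on the closed unit disk. In dimension $n\geq3$, the flat
metrics $e^{2u}|dx|^{2}$ are replaced by the scalar flat metrics
$u^{\frac{4}{n-2}}|dx|^{2}$, with $u$ positive and harmonic. Hang, Wang and Yan
\cite{HWY1} showed that, in any such metric, the volume and the boundary area
of the unit ball obey the Euclidean isoperimetric inequality. They formulated
the result on $\R_{+}^{n}=\{x=(x',x_{n}):x_{n}>0\}$. Let $\omega_{n}$ denote
the volume of the unit ball of $\R^{n}$, and let
\[
(Pf)(x)=\int_{\R^{n-1}}P(x,\xi)f(\xi)\,d\xi,\qquad
P(x,\xi)=\frac{2}{n\omega_{n}}\frac{x_{n}}{(|x'-\xi|^{2}+x_{n}^{2})^{n/2}},
\]
be the Poisson integral. Throughout the paper $n\geq3$ and
\[
a=\frac{n-2}{2},\qquad p=\frac{n-1}{a}=\frac{2(n-1)}{n-2},\qquad
q=\frac{n}{a}=\frac{2n}{n-2}.
\]

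\begin{theorem}[{\cite[Theorem 1.1]{HWY1}}]\label{thm1.1}
Every $f\in L^{p}(\R^{n-1})$ satisfies
\begin{equation}
|Pf|_{L^{q}(\R_{+}^{n})}\leq
n^{-\frac{n-2}{2(n-1)}}\omega_{n}^{-\frac{n-2}{2n(n-1)}}|f|_{L^{p}(\R^{n-1})}.
\label{eq1.1}
\end{equation}
The functions giving equality are exactly
$f(\xi)=c\,(\lambda^{2}+|\xi-\xi_{0}|^{2})^{-\frac{n-2}{2}}$, where $c$ is a
constant, $\lambda>0$ and $\xi_{0}\in\R^{n-1}$.
\end{theorem}

The proof in \cite{HWY1} first constructs a maximizer. It then identifies the
maximizer by the strict Riesz rearrangement inequality, conformal invariance,
and a classification of the radial functions that remain radial after an
inversion. A second proof \cite[Section 3]{HWY2} studies the maximizers of
subcritical problems through their Euler--Lagrange equations and a
Kazdan--Warner identity. The extensions to other kernels in \cite{Ch,G} also
combine conformal invariance with symmetrization or subcritical approximation.

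Here we estimate $Pf$ directly for each given $f$. Equip $\R_{+}^{n}$ with the
hyperbolic metric $g=x_{n}^{-2}|dx|^{2}$, whose volume element is
$dV=x_{n}^{-n}dx$, and put
\[
Qf=x_{n}^{a}Pf,\qquad f_{0}(\xi)=\left(\frac{4}{1+|\xi|^{2}}\right)^{a}.
\]
Since $aq=n$,
\begin{equation}
\int_{\R_{+}^{n}}|Pf|^{q}dx=\int_{\R_{+}^{n}}|Qf|^{q}dV
=q\int_{0}^{\infty}t^{q-1}\,V(|Qf|>t)\,dt. \label{eq1.2}
\end{equation}
We show that $f_{0}$ maximizes the last integrand for each $t$ separately.

\begin{theorem}\label{thm1.2}
If $|f|_{L^{p}(\R^{n-1})}=|f_{0}|_{L^{p}(\R^{n-1})}$, then
\[
V(|Qf|>t)\leq V(Qf_{0}>t)\quad\text{for all }t>0.
\]
\end{theorem}

The equality cases of (\ref{eq1.1}) then reduce to those of H\"older's
inequality. We need no existence theorem for maximizers, no Euler--Lagrange
equation and no conformal transformation law for $P$. Even the boundedness of
$P:L^{p}\rightarrow L^{q}$ is not assumed. The one geometric ingredient is the
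classical isoperimetric inequality of hyperbolic space \cite{S}, without its
equality case.

The closest earlier argument is due to Kulikov \cite{K}, who built on work of
Nicola and Tilli \cite{NT} to prove the analogue of Theorem \ref{thm1.2} for
holomorphic functions on the disk. We take the plan from \cite{K}: find a
quantity that is monotone in the level $t$, recover the boundary norm as
$t\rightarrow0$, and detect equality at the top level. Kalaj \cite{Ka} extended
that method to higher dimensions for functions whose logarithm is
hyperbolically subharmonic, a condition which $Pf$ need not satisfy. In those
papers the flux through a level set is bounded in terms of the level and the
enclosed volume. Here $Qf$ is an eigenfunction of $\Delta_{g}$, so the flux
depends on all the higher levels too, and we handle this with a Wronskian. The
differential inequality (\ref{eq3.3}) is of the kind used by Talenti \cite{T}.
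Its use to compare a Dirichlet eigenfunction with a radial one goes back to
Chiti \cite{Chi}; see \cite[Section 9]{BL} for hyperbolic space. The results
of \cite{HWY1} on other exponents and on general critical points are neither
used nor reproved here.

In Section \ref{sec2} we bound the maximum of $|Qf|$ and compute the volume of
its superlevel sets as the level tends to zero. In Section \ref{sec3} we prove
both theorems. Section \ref{sec4} is included only for completeness: it derives
the hyperbolic isoperimetric inequality from the Euclidean one.

\section{Basic facts for Poisson integrals in hyperbolic space\label{sec2}}

This section contains the elementary computations. Since
$\Delta_{g}=x_{n}^{2}\Delta-2ax_{n}\partial_{n}$ and $Pf$ is harmonic, the
function $U=Qf$ is real analytic and
\begin{equation}
-\Delta_{g}U=\kappa U,\qquad\kappa=a(a+1). \label{eq2.1}
\end{equation}
Let $e_{n}=(0,\dots,0,1)$. The function $(4/|x+e_{n}|^{2})^{a}$ is bounded and
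harmonic with boundary values $f_{0}$, so it is $Pf_{0}$. The hyperbolic
distance $r$ from $x$ to $e_{n}$ is given by
$\cosh r=1+|x-e_{n}|^{2}/(2x_{n})$. Hence
\begin{equation}
U_{0}:=Qf_{0}=\left(\frac{4x_{n}}{|x+e_{n}|^{2}}\right)^{a}
=\left(\cosh\frac{r}{2}\right)^{2-n}. \label{eq2.2}
\end{equation}
The map $x\mapsto4(x+e_{n})/|x+e_{n}|^{2}$ has conformal factor
$4/|x+e_{n}|^{2}$ and takes $\R_{+}^{n}$ onto a ball of radius $2$. Therefore
\[
\int_{\R_{+}^{n}}(Pf_{0})^{q}dx=2^{n}\omega_{n},\qquad
\int_{\R^{n-1}}f_{0}^{p}\,d\xi=2^{n-1}n\omega_{n},
\]
and so
\begin{equation}
\frac{|Pf_{0}|_{L^{q}}}{|f_{0}|_{L^{p}}}
=n^{-\frac{1}{p}}\omega_{n}^{\frac{1}{q}-\frac{1}{p}}
=n^{-\frac{n-2}{2(n-1)}}\omega_{n}^{-\frac{n-2}{2n(n-1)}}. \label{eq2.3}
\end{equation}

\begin{proposition}\label{prop2.1}
For $f\in L^{p}(\R^{n-1})$ and $x\in\R_{+}^{n}$ we have
$|Qf(x)|\leq|f|_{L^{p}}/|f_{0}|_{L^{p}}$, with equality exactly when $f$ is a
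constant multiple of $(x_{n}^{2}+|\xi-x'|^{2})^{-a}$.
\end{proposition}

\begin{proof}
Let $p'=p/(p-1)$. By translation and scaling,
$K=x_{n}^{a}|P(x,\cdot)|_{L^{p'}}$ does not depend on $x$. H\"older's
inequality gives $|Qf(x)|\leq K|f|_{L^{p}}$, with equality exactly when $f$ is
a multiple of $P(x,\cdot)^{p'-1}=P(x,\cdot)^{\frac{n-2}{n}}$. Taking $x=e_{n}$
and $f=f_{0}$ shows that $K|f_{0}|_{L^{p}}=1$.
\end{proof}

Call $f$ \emph{admissible} if it is continuous, not identically zero, and
$0\leq f\leq Cf_{0}$ for some constant $C$. Then $Pf$ is continuous up to the
boundary, where it equals $f$, and $0<Qf\leq CU_{0}$. By (\ref{eq2.2}), the
sets $\{Qf\geq t\}$ with $t>0$ are compact subsets of $\R_{+}^{n}$.

\begin{proposition}\label{prop2.2}
If $f$ is admissible, then
\[
\lim_{t\rightarrow0^{+}}t^{p}\,V(Qf>t)=\frac{1}{n-1}\int_{\R^{n-1}}f^{p}d\xi.
\]
\end{proposition}

\begin{proof}
Since $ap=n-1$, the substitution $x=(\xi,t^{1/a}y)$ gives
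\[
t^{p}\,V(Qf>t)=\iint_{\{y^{a}(Pf)(\xi,\,t^{1/a}y)>1\}}y^{-n}\,dy\,d\xi,
\]
while for every measurable $h\geq0$,
\[
\iint_{\{y^{a}h(\xi)>1\}}y^{-n}\,dy\,d\xi=\frac{1}{n-1}\int_{\R^{n-1}}h^{p}d\xi.
\]
We have $Pf(x)\leq CPf_{0}(x)\leq Cf_{0}(x')$, so the first region of
integration lies in $\{Cy^{a}f_{0}(\xi)>1\}$, where $y^{-n}$ is integrable. As
$t\rightarrow0^{+}$, its characteristic function tends to that of
$\{y^{a}f(\xi)>1\}$ outside the null set $\{y^{a}f(\xi)=1\}$. The claim follows
by dominated convergence.
\end{proof}

\section{The sharp inequality by comparison of level sets\label{sec3}}

In this section we prove Theorems \ref{thm1.2} and \ref{thm1.1}. Gradients and
the area measure $A$ refer to $g$. Let $I(v)$ be the area of the geodesic
sphere enclosing volume $v$. The isoperimetric inequality \cite{S} says that
\begin{equation}
A(\partial\Omega)\geq I(V(\Omega)) \label{eq3.1}
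\end{equation}
for every compact domain $\Omega\subset\R_{+}^{n}$ with smooth boundary,
connected or not. We only apply it to real analytic boundaries, for which
Section \ref{sec4} gives a proof.

For admissible $f$, write $U=Qf$, $T=\max U$ and
\[
\mu(t)=V(U>t),\qquad m(t)=\int_{\{U>t\}}U\,dV.
\]
Let $\mu_{0}$ and $m_{0}$ be the same functions for $U_{0}$. By (\ref{eq2.2}),
$\mu_{0}$ is a decreasing diffeomorphism from $(0,1)$ onto $(0,\infty)$. We may
therefore define $z:(0,T)\rightarrow(0,1)$ by
\[
\mu_{0}(z(t))=\mu(t).
\]
Both theorems rest on the following monotonicity.

\begin{proposition}\label{prop3.1}
If $f$ is admissible, then $z(t)/t$ is nondecreasing on $(0,T)$.
\end{proposition}

\begin{proof}
Since $U$ is real analytic and not constant, its critical set has measure zero.
Thus $\mu(t)\rightarrow0$ as $t\rightarrow T$. Moreover, by the coarea formula,
$\mu$ and $m$ are locally absolutely continuous on $(0,T)$, hence so is $z$,
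and almost everywhere
\begin{equation}
-\mu'(t)=\int_{\{U=t\}}\frac{dA}{|\nabla U|},\qquad m'(t)=t\mu'(t).
\label{eq3.2}
\end{equation}
By Sard's theorem, almost every $t$ is a regular value of $U$. For such $t$,
(\ref{eq2.1}) and the divergence theorem give
$\int_{\{U=t\}}|\nabla U|\,dA=\kappa m(t)$. By (\ref{eq3.1}) and the
Cauchy--Schwarz inequality,
\begin{equation}
I(\mu(t))^{2}\leq A(U=t)^{2}\leq-\kappa\,m(t)\mu'(t)\quad\text{a.e.}
\label{eq3.3}
\end{equation}
For $U_{0}$ both inequalities are equalities at every level in $(0,1)$, because
its level sets are geodesic spheres on which $|\nabla U_{0}|$ is constant.
Hence
\[
-\kappa\,m_{0}(z)\mu_{0}'(z)=I(\mu_{0}(z))^{2}=I(\mu)^{2}
\leq-\kappa\,m\mu'=-\kappa\,m\,\mu_{0}'(z)z'.
\]
As $\mu_{0}'<0$, this means
\begin{equation}
m_{0}(z)\leq mz'\quad\text{a.e.} \label{eq3.4}
\end{equation}

Consider the locally absolutely continuous function $W=mz-t\,m_{0}(z)$. By
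(\ref{eq3.2}), applied to $U$ and to $U_{0}$, we have $m'=t\mu'$ and
$(m_{0}(z))'=z\mu_{0}'(z)z'=z\mu'$. So the terms containing $\mu'$ cancel in
$W'$, and
\[
W'=mz'-m_{0}(z)\geq0\quad\text{a.e.}
\]
Also $W\rightarrow0$ as $t\rightarrow T$, since $m\leq T\mu$ and
$m_{0}(z)\leq\mu$. Therefore $W\leq0$. Using (\ref{eq3.4}) again, we get
\[
mz\leq t\,m_{0}(z)\leq t\,mz'\quad\text{a.e.}
\]
Since $m>0$, it follows that $(z/t)'\geq0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
First let $f$ be admissible. As $t\rightarrow0^{+}$ we have
$\mu(t)\rightarrow\infty$, so $z(t)\rightarrow0$. Proposition \ref{prop2.2},
applied to $f_{0}$ and to $f$, gives
\[
\left(\frac{z(t)}{t}\right)^{p}=\frac{z(t)^{p}\mu_{0}(z(t))}{t^{p}\mu(t)}
\longrightarrow\frac{|f_{0}|_{L^{p}}^{p}}{|f|_{L^{p}}^{p}}=1.
\]
By Proposition \ref{prop3.1}, $z(t)\geq t$, and so
$\mu(t)=\mu_{0}(z(t))\leq\mu_{0}(t)$ for $0<t<T$. For $t\geq T$ we have
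$\mu(t)=0$.

For general $f$, choose nonnegative $f_{j}\in C_{c}(\R^{n-1})$, $j\geq1$, with
$|f_{j}|_{L^{p}}=|f_{0}|_{L^{p}}$ and $f_{j}\rightarrow|f|$ in $L^{p}$. These
functions are admissible, and by Proposition \ref{prop2.1},
\begin{equation}
|Qf|\leq Q|f|=\lim_{j\rightarrow\infty}Qf_{j},\quad
\text{the limit being uniform on }\R_{+}^{n}. \label{eq3.5}
\end{equation}
Fatou's lemma gives $V(|Qf|>t)\leq\liminf_{j}V(Qf_{j}>t)\leq\mu_{0}(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
The case $f=0$ is trivial, so we may normalize $|f|_{L^{p}}=|f_{0}|_{L^{p}}$.
Theorem \ref{thm1.2} and (\ref{eq1.2}) give
$|Pf|_{L^{q}}\leq|Pf_{0}|_{L^{q}}$. By (\ref{eq2.3}), this is (\ref{eq1.1}).

Suppose equality holds. Then $V(|Qf|>t)=\mu_{0}(t)>0$ for almost every
$t\in(0,1)$, so $\sup|Qf|\geq1$. The supremum is attained, because by
(\ref{eq3.5}) the set $\{|Qf|\geq1/2\}$ lies in the compact set
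$\{Qf_{j}\geq1/4\}$ for large $j$. At a maximum point $x=(\xi_{0},\lambda)$
equality must hold in Proposition \ref{prop2.1}, and hence
$f(\xi)=c\,(\lambda^{2}+|\xi-\xi_{0}|^{2})^{-a}$.

Conversely, each nonzero function of this form is obtained from $f_{0}$ by a
dilation, a translation and multiplication by a constant. None of these changes
$|Pf|_{L^{q}}/|f|_{L^{p}}$, since $n/q=(n-1)/p$. So equality holds by
(\ref{eq2.3}).
\end{proof}

\begin{remark}
Replacing $q$ by any $s>p$ in the last two expressions of (\ref{eq1.2}), we see
that the same functions are the only maximizers of
$\int_{\R_{+}^{n}}x_{n}^{as-n}|Pf|^{s}dx$ when $|f|_{L^{p}}$ is prescribed.
These weighted inequalities belong to the family studied in \cite{G}.
\end{remark}

\section{The hyperbolic isoperimetric inequality by slicing\label{sec4}}

Here we deduce (\ref{eq3.1}), for real analytic $\partial\Omega$, from the
Euclidean isoperimetric inequality in $\R^{N}$, where $N=n-1$. The method of
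slicing and calibrating is the classical one of Schwarz and Schmidt (see
\cite{S}), and we claim no novelty for it.

\begin{proof}[Proof of (\ref{eq3.1}) for real analytic $\partial\Omega$]
Let $\nu=(\nu',\nu_{n})$ be the Euclidean outer unit normal. Let $dS$ and
$d\ell$ be the Euclidean measures on $\partial\Omega$ and on
$\Gamma_{y}=\partial\Omega\cap\{x_{n}=y\}$. On each component of
$\partial\Omega$ the function $x_{n}$ is analytic and not constant, and its
tangential gradient has length $|\nu'|$. So $\nu'\neq0$ almost everywhere, and
by the coarea formula
\[
v(y)=\int_{\partial\Omega\cap\{x_{n}>y\}}\nu_{n}\,dS
\]
is absolutely continuous, with $v'(y)=-\int_{\Gamma_{y}}\nu_{n}|\nu'|^{-1}d\ell$
almost everywhere. At regular values $y$, the divergence theorem identifies
$v(y)$ with the Euclidean volume of the slice $\Omega\cap\{x_{n}=y\}$. Write
$v(y)=\omega_{N}(yw(y))^{N}$ with $w\geq0$. Then $w^{N}$ is absolutely
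continuous with compact support in $(0,\infty)$, and
\[
V(\Omega)=\omega_{N}\int_{0}^{\infty}w^{N}\frac{dy}{y},\qquad
A(\partial\Omega)=\int_{0}^{\infty}y^{-N}\int_{\Gamma_{y}}\frac{d\ell}{|\nu'|}\,dy.
\]
The Euclidean isoperimetric inequality gives
$\ell(\Gamma_{y})\geq N\omega_{N}(yw)^{N-1}$ for almost every $y$. For any
measurable $\theta=\theta(y)\in[0,\pi]$ we have
$1\geq|\nu'|\sin\theta+\nu_{n}\cos\theta$, and therefore
\begin{equation}
\begin{split}
A(\partial\Omega)
&\geq\int_{0}^{\infty}y^{-N}\left(\ell(\Gamma_{y})\sin\theta-v'\cos\theta\right)dy\\
&\geq\omega_{N}\int_{0}^{\infty}
\left(\frac{Nw^{N-1}}{y}(\sin\theta-w\cos\theta)-(w^{N})'\cos\theta\right)dy.
\end{split}
\label{eq4.1}
\end{equation}

Write $\max w=w(y_{0})=\sinh\rho$. On $[0,\pi]$ the function
$\sin\theta/(\coth\rho+\cos\theta)$ increases strictly from $0$ to $\sinh\rho$
and then decreases strictly to $0$. Let $\theta_{1}\leq\theta_{2}$ be the two
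continuous branches of its inverse. Choose $\theta=\theta_{1}(w(y))$ for
$y>y_{0}$ and $\theta=\theta_{2}(w(y))$ for $y<y_{0}$. Then
$\sin\theta-w\cos\theta=w\coth\rho$, and by the chain rule (\ref{eq4.1})
becomes
\begin{equation}
A(\partial\Omega)-N\coth\rho\;V(\Omega)\geq\omega_{N}\int_{0}^{\sinh\rho}
\left(\cos\theta_{1}(s)-\cos\theta_{2}(s)\right)d(s^{N}). \label{eq4.2}
\end{equation}

Let $D_{r}$ be the closed geodesic ball of radius $r$ about $e_{n}$. It is the
Euclidean ball with center $(\cosh r)e_{n}$ and radius $\sinh r$. Where the
normal of $\partial D_{\rho}$ makes the angle $\theta$ with $e_{n}$, we have
$w=|x'|/x_{n}=\sin\theta/(\coth\rho+\cos\theta)$. Hence every step above is an
equality for $D_{\rho}$, and the right side of (\ref{eq4.2}) equals $F(\rho)$,
where
\[
F(r)=A(\partial D_{r})-N\coth\rho\;V(D_{r}).
\]
Since $\frac{d}{dr}V(D_{r})=A(\partial D_{r})=n\omega_{n}\sinh^{N}r$, we have
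$F'(r)=N(\coth r-\coth\rho)A(\partial D_{r})$. Thus $F(\rho)\geq F(r)$ for all
$r>0$. Choosing $r$ with $V(D_{r})=V(\Omega)$, we obtain
$A(\partial\Omega)\geq A(\partial D_{r})$ from (\ref{eq4.2}).
\end{proof}

\end{document}
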